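\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ds}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ms}{(X,\ds,\mm)}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathrm D}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
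\newcommand{\law}{\operatorname{law}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\BCD}{\mathrm{BCD}}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\JK}{(\mathrm J_K)}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\renewcommand{\d}{\mathrm d}

\title{\Large\bf Wasserstein Jensen's inequality:\\ its pointwise form and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the Wasserstein Jensen's inequality of Han, Liu and Zhu to a pointwise inequality between densities. On $\RCD(K,N)$ spaces we obtain it with sharp coefficients and with no assumption on the entropy. It follows that a barycenter is absolutely continuous as soon as a positive fraction of the measures is. On extended length spaces we remove the Monge hypothesis from the uniqueness theorem.

We also prove the converse: Jensen's inequality for finitely many measures produces $\EVI$ gradient flows of the entropy. Hence $\BCD(K,\infty)$ and $\RCD(K,\infty)$ are equivalent on length spaces. Three examples show that the remaining length and entropy hypotheses cannot be dropped. One of them is an $\RCD(1,\infty)$ space which is not geodesic, and on which a countable family of measures with bounded densities has no barycenter.
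\end{abstract}

\tableofcontents

\section{Introduction}

We answer three questions about Jensen's inequality for the entropy at Wasserstein barycenters: what its sharp form is, which spaces satisfy it, and which hypotheses the barycenter problem really needs. Background on optimal transport and synthetic Ricci bounds can be found in \cite{V}.

\subsection*{Wasserstein barycenter}

Let $\ms$ be a metric measure space, or an extended one (see \S\ref{ss:setting}). Write $\W$ for its Wasserstein space, $\Ent$ for the entropy relative to $\mm$, and $\D=\{\mu\in\W:\Ent(\mu)<\infty\}$. For a probability measure $\Omega$ on $\W$ set
\[
V_\Omega(\nu)=\int W_2^2(\nu,\mu)\,\d\Omega(\mu),\qquad \Var(\Omega)=\inf_{\W}V_\Omega .
\]
If $\Var(\Omega)<\infty$, the minimizers of $V_\Omega$ are the \emph{barycenters} of $\Omega$. We call $\Omega$ \emph{admissible} if moreover $\int\Ent\,\d\Omega<\infty$.

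Barycenters were studied by Agueh--Carlier \cite{AC} on $\R^n$, and by Kim--Pass \cite{KP} and Ma \cite{Ma} on Riemannian manifolds. In the non-smooth setting, Han, Liu and Zhu \cite[Theorems 1.3 and 1.4]{HLZ} derived the following property from the existence of $\EVI_K$ gradient flows of the entropy.

\begin{definition}
The space has property $\JK$ if every admissible $\Omega$ has a barycenter, and each of its barycenters $\bar\mu$ satisfies
\begin{equation}\label{WJI}
\Ent(\bar\mu)\le\int\Ent(\mu)\,\d\Omega(\mu)-\frac K2\Var(\Omega).\tag{WJI}
\end{equation}
\end{definition}

Their theorem covers $\RCD(K,\infty)$ spaces, abstract Wiener spaces and configuration spaces. It gives uniqueness of the barycenter under the additional \emph{weak Monge property}, namely that optimal plans between absolutely continuous measures are induced by maps.

To state our results, let $\rho_\mu$ be the density of $\mu$, with the value $+\infty$ on the singular part $\mu^s$. Given a barycenter $\bar\mu$ of $\Omega$, fix any measurable family of optimal plans $\pi_\mu$ from $\bar\mu$ to $\mu$. We write $\PP$ and $\E$ for probability and expectation when $\mu$ has law $\Omega$ and, given $\mu$, the pair $(x,y)$ has law $\pi_\mu$. Thus $x$ has law $\bar\mu$ and is independent of $\mu$.

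\begin{theorem}[Pointwise Jensen's inequality and uniqueness, Theorems \ref{th:pt} and \ref{th:uniq}]\label{i:1}
Assume $\JK$. Let $\bar\mu$ be a barycenter of an admissible $\Omega$. Then
\begin{equation}\label{PJI}
\log\rho_{\bar\mu}(x)\le\E\Big[\log\rho_\mu(y)-\frac K2\ds^2(x,y)\,\Big|\,x\Big]\qquad\text{for $\bar\mu$-a.e. }x.
\end{equation}
If $(X,\ds)$ is a length space, possibly extended, then the weak Monge property holds and $\bar\mu$ is the only barycenter of $\Omega$.
\end{theorem}

Inequality \eqref{WJI} is the integral of \eqref{PJI}. The pointwise form also gives $L^q$ bounds on the barycenter (Corollary \ref{co:Lq}). For separable metric spaces, the weak Monge property is the theorem of Rajala--Sturm \cite{RS}. Their proof localizes in balls, which are null sets in the usual extended spaces, so we give a different argument.

\medskip

Now let $\ms$ be $\RCD(K,N)$ with $1<N<\infty$. Let $s_\kappa$ solve $s''+\kappa s=0$ with $s(0)=0$, $s'(0)=1$, and let $t_\kappa=s_\kappa/s_\kappa'$. With $U_N=e^{-\Ent/N}$, the dimensional inequality of \cite[Theorem 1.5]{HLZ} is
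\begin{equation}\label{HLZN}
\int\frac{W_2(\bar\mu,\mu)}{s_{K/N}(W_2(\bar\mu,\mu))}U_N(\mu)\,\d\Omega(\mu)\le U_N(\bar\mu)\int\frac{W_2(\bar\mu,\mu)}{t_{K/N}(W_2(\bar\mu,\mu))}\,\d\Omega(\mu).
\end{equation}
Absolute continuity of $\bar\mu$ is proved there when $\Omega(\D)>0$, and for finitely many measures one of which is absolutely continuous. On smooth manifolds with a lower Ricci bound, Ma \cite{Ma} only needs $\Omega$ to charge the absolutely continuous measures. Our next theorem improves all these statements. Put $\kappa=K/(N-1)$ and
\[
\sfa(\theta)=\Big(\frac{\theta}{s_\kappa(\theta)}\Big)^{1-\frac1N},\qquad
\sfb(\theta)=\frac1N+\Big(1-\frac1N\Big)\frac{\theta}{t_\kappa(\theta)}.
\]

\begin{theorem}[Sharp inequality with dimension parameter, Section \ref{s:N}]\label{i:2}
Let $\ms$ be an $\RCD(K,N)$ space with $1<N<\infty$. Let $\Omega$ have finite variance, and let $\bar\mu$ be any of its barycenters.
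\begin{itemize}
\item[\rm(i)] For $\bar\mu$-a.e.\ $x$ with $\rho_{\bar\mu}(x)<\infty$,
\begin{equation}\label{PJIN}
\E\Big[\sfa(\ds(x,y))\Big(\frac{\rho_{\bar\mu}(x)}{\rho_\mu(y)}\Big)^{1/N}\,\Big|\,x\Big]\le\E\big[\sfb(\ds(x,y))\,\big|\,x\big].
\end{equation}
\item[\rm(ii)] Almost surely, $\rho_{\bar\mu}(x)=\infty$ implies $\rho_\mu(y)=\infty$. In particular $\bar\mu^s(X)\le\mu^s(X)$ for $\Omega$-a.e.\ $\mu$.
\item[\rm(iii)] If $\Omega(\{\mu\ll\mm\})>0$, the barycenter is unique and absolutely continuous.
\end{itemize}
\end{theorem}

Here barycenters always exist, by Le Gouic--Loubes \cite{LL}. Inequality \eqref{PJIN} is a synthetic counterpart of the Jacobian inequality that Kim--Pass \cite{KP} proved on compact manifolds. It implies \eqref{HLZN}, and its coefficients are sharp on the model spaces (\S\ref{ss:sharp}).

\subsection*{Barycenter-Curvature-Dimension condition}

\begin{definition}[\cite{HLZ}]
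The space satisfies $\BCD(K,\infty)$ if every finitely supported admissible $\Omega$ has at least one barycenter satisfying \eqref{WJI}.
\end{definition}

As in \cite{HL2}, we test only measures of finite entropy. The definition in \cite{HLZ} also asks for barycenters of other finite families, such as two Dirac masses. By Theorem \ref{i:4} below, these may fail to exist on an $\RCD(K,\infty)$ space.

Han and Liu showed that a finite-dimensional normed space satisfying Jensen's inequality is Euclidean \cite{HL1}. They then proved that $\BCD(K,N)$, which is defined through \eqref{HLZN}, is equivalent to $\RCD(K,N)$ on geodesic spaces for $1<N<\infty$ \cite{HL2}. Their proof uses the doubling property, Cheeger's differentiable structure and blow-ups, which are not available when $N=\infty$. We settle this case.

Call the space \emph{regular} if every $\mu\in\W$ at finite distance from $\D$ lies in the $W_2$-closure $\overline\D$. This is automatic for metric measure spaces with full support.

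\begin{theorem}[Jensen's inequality implies $\EVI$, Section \ref{s:bcd}]\label{i:3}
Let $\ms$ be a possibly extended metric measure space and let $K\in\R$. Consider:
\begin{itemize}
\item[\rm(a)] $\ms$ satisfies $\BCD(K,\infty)$;
\item[\rm(b)] every $\mu\in\overline\D$ is the starting point of an $\EVI_K$ gradient flow of $\Ent$;
\item[\rm(c)] $\ms$ has property $\JK$.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}, and on regular spaces the three are equivalent. In particular, for length metric measure spaces,
\[
\BCD(K,\infty)\iff\RCD(K,\infty).
\]
\end{theorem}

The new implication is (a)$\Rightarrow$(b). The idea is that
\begin{quote}
\emph{Jensen's inequality and one time step of the $\EVI$ are the two sides of a minimax problem.}
\end{quote}
The minimax theorem \cite{Fan} applies because $W_2^2$ and $\Ent$ are convex under mixtures. Conger, Hoffmann and Savar\'e \cite{CHS} also construct discrete $\EVI$ solutions from saddle points. Their hypothesis is a different one, modelled on convexity along generalized geodesics.

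\subsection*{The remaining hypotheses}

\begin{theorem}[Counterexamples, Section \ref{s:ex}]\label{i:4}\leavevmode
\begin{itemize}
\item[\bf A.] There is a compact $\BCD(-2\log3,\infty)$ space which is not a length space, and on which two measures with bounded densities have more than one barycenter.
\item[\bf B.] Let $\Phi:[0,\infty)\to[0,\infty)$ satisfy $\Phi(s)=o(s)$ as $s\to\infty$. On some $\RCD(0,\infty)$ space there is an $\Omega$ concentrated on $\D$, with finite variance and $\int\Phi(\Ent)\,\d\Omega<\infty$, whose barycenter is singular.
\item[\bf C.] There is a bounded $\RCD(1,\infty)$ probability space which is not geodesic. On it, some $\Omega$ concentrated on countably many measures with bounded densities has no barycenter.
\end{itemize}
\end{theorem}

So the length hypothesis is needed in Theorems \ref{i:1} and \ref{i:3}. In infinite dimension, the condition $\int\Ent\,\d\Omega<\infty$ cannot be weakened to $\Omega(\D)=1$, either for absolute continuity or for existence.

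\bigskip

\noindent{\bf Organization of the paper:} Section \ref{s:pre} fixes the setting and lists the results we quote. Sections \ref{s:gen}, \ref{s:N} and \ref{s:bcd} prove Theorems \ref{i:1}, \ref{i:2} and \ref{i:3} respectively. Section \ref{s:ex} contains the examples.

\section{Geometry of the Wasserstein space}\label{s:pre}

\subsection{Setting}\label{ss:setting}

We work in one of two settings.
\begin{itemize}
\item \emph{Metric measure spaces.} $(X,\ds)$ is complete and separable, $\mm$ has full support, and $\int e^{-c\ds^2(x_0,x)}\d\mm(x)<\infty$ for some $c>0$ and $x_0\in X$. Here $\W=\pr_2(X)$, and $\D$ is dense in $\W$.
\item \emph{Extended metric measure spaces.} $X$ is a Polish topological space, $\ds:X\times X\to[0,\infty]$ is a complete, lower semi-continuous extended metric, and $\mm$ is a Borel probability measure. Here $\W=\pr(X)$.
\end{itemize}
Non-Polish topologies are allowed in \cite{HLZ}, but Wiener spaces and configuration spaces are Polish. We never assume that $X$ is geodesic.

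In both settings optimal plans exist and can be chosen measurably. The function $W_2^2$ is jointly convex under mixtures and narrowly lower semi-continuous. A plan dominated by a multiple of an optimal plan of finite cost is optimal. See \cite[Chapters 4 and 5]{V} and \cite{AES}.

Fix a refining sequence of countable partitions of $X$ into sets of finite measure which generates the Borel sets. Let $P_k(y)$ be the cell of the $k$-th partition containing $y$, and put
\[
\rho_\mu(y)=\limsup_{k\to\infty}\mu(P_k(y))/\mm(P_k(y)),\qquad 0/0:=0 .
\]
This is jointly Borel in $(\mu,y)$. By martingale convergence it is a density of the absolutely continuous part of $\mu$, and $\mu^s=\mu|_{\{\rho_\mu=\infty\}}$.

\subsection{Entropy}

\begin{lemma}\label{le:coer}
There is $\ell_0>0$ such that, if $\Var(\Omega)<\infty$ and $\ell\ge\ell_0$, the functional $\Ent+\ell V_\Omega$ on $\W$ is bounded below and has narrowly compact sublevel sets. Moreover, a $W_2$-Cauchy sequence in $\{\Ent\le C\}$ converges to a point of $\{\Ent\le C\}$.
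\end{lemma}

\begin{proof}
The entropy relative to a probability measure is non-negative and has narrowly compact sublevel sets. With Fatou's lemma this gives the first claim in the extended setting.

In the metric setting take $\ell_0=4c$, and let $\tilde\mm$ be the normalization of $e^{-c\ds^2(x_0,\cdot)}\mm$. Up to a constant, $(\Ent+\ell V_\Omega)(\nu)$ equals
\[
\Ent_{\tilde\mm}(\nu)+\int\min_{\pi\in\Pi(\nu,\mu)}\int\big[\ell\ds^2(x,y)-c\ds^2(x,x_0)+2c\ds^2(y,x_0)\big]\d\pi\,\d\Omega(\mu).
\]
The bracket is continuous and at least $2c\ds^2(x,y)$. So the second term is non-negative, narrowly lower semi-continuous on $\pr(X)$, and infinite outside $\pr_2(X)$. The first claim follows.

Let $(\nu_n)$ be a Cauchy sequence in $\{\Ent\le C\}$. The first claim with $\Omega=\delta_{\nu_k}$, $k$ large, gives a narrow cluster point $\nu$. Lower semi-continuity of $W_2$ gives $W_2(\nu_n,\nu)\to0$. The first claim with $\Omega=\delta_\nu$ then gives $\Ent(\nu)\le C$.
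\end{proof}

We write $H(R)$ and $H(R|Z)$ for the Shannon entropy and conditional entropy of a random variable $R$ with finitely many values. Let $Z$ be a random point of $X$ with law $\rho\,\mm\in\D$. Given $R=r$, its density is $\rho(z)\PP(R=r|Z=z)/\PP(R=r)$. Hence
\begin{equation}\label{eq:mut}
\sum_r\PP(R=r)\Ent\big(\law(Z|R=r)\big)=\Ent(\law Z)+H(R)-H(R|Z).
\end{equation}

\subsection{Gradient flows and curvature-dimension conditions}

Let $I_K(t)=\int_0^te^{Kr}\d r$ and $\D_\mu=\{\sigma\in\D:W_2(\mu,\sigma)<\infty\}$. For $t>0$, let $C_t(\mu)$ be the set of $\nu\in\D_\mu$ such that
\begin{equation}\label{eq:step}
e^{Kt}W_2^2(\nu,\sigma)-W_2^2(\mu,\sigma)\le2I_K(t)\big(\Ent(\sigma)-\Ent(\nu)\big)\qquad\forall\sigma\in\D_\mu .
\end{equation}
An \emph{$\EVI_K$ gradient flow} is a $W_2$-continuous curve $(\mu_t)_{t\ge0}$ with $\mu_t\in C_{t-s}(\mu_s)$ for all $0\le s<t$. By \cite[Proposition 3.1]{DS}, this is equivalent to the usual differential inequality
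\[
\frac{\d^+}{\d t}\frac12W_2^2(\mu_t,\sigma)+\frac K2W_2^2(\mu_t,\sigma)\le\Ent(\sigma)-\Ent(\mu_t).
\]
Any two such flows satisfy $W_2(\mu_t,\nu_t)\le e^{-Kt}W_2(\mu_0,\nu_0)$.

\begin{theorem}[{\cite[Theorem 5.1]{AGS}, \cite[Theorem 6.1]{AGMR}}]\label{th:AGS}
A metric measure space is $\RCD(K,\infty)$ if and only if it is a length space and every $\mu\in\pr_2(X)$ is the starting point of an $\EVI_K$ gradient flow. This flow is the heat flow $\mathsf H_t\mu$. It is linear in $\mu$ and preserves the bound $\mu\le C\mm$.
\end{theorem}

We also use stability \cite[Theorem 6.11]{AGS} in the following form. Suppose that $\mm_n\to\mm$ in $(\pr_2(X),W_2)$, that $\mm$ has full support, and that each $(\operatorname{supp}\mm_n,\ds,\mm_n)$ is $\RCD(K,\infty)$. Then $\ms$ is $\RCD(K,\infty)$.

For $1<N<\infty$ let $\tau^{(t)}(\theta)=t^{1/N}\big(s_\kappa(t\theta)/s_\kappa(\theta)\big)^{1-1/N}$, with the value $+\infty$ if $\kappa\theta^2\ge\pi^2$.

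\begin{theorem}[{\cite[Theorem 1.1]{GRS}, \cite[Theorem 1.1]{CMo}, \cite[Sections 6 and 9]{CMi}}]\label{th:CD}
Let $\ms$ be $\RCD(K,N)$, and let $\mu_0,\mu_1\in\pr_2(X)$ with $\mu_0\ll\mm$. There is a unique optimal dynamical plan $\eta$ from $\mu_0$ to $\mu_1$, and it is induced by a map. For each $t\in(0,1)$ its marginal $\mu_t$ is absolutely continuous, and for $\eta$-a.e.\ geodesic $\gamma$, of length $\theta$,
\begin{equation}\label{eq:CD}
\rho_{\mu_t}(\gamma_t)^{-1/N}\ge\tau^{(1-t)}(\theta)\,\rho_{\mu_0}(\gamma_0)^{-1/N}+\tau^{(t)}(\theta)\,\rho_{\mu_1}(\gamma_1)^{-1/N}.
\end{equation}
In particular $\kappa\theta^2<\pi^2$ for $\eta$-a.e.\ $\gamma$.
\end{theorem}

Inequality \eqref{eq:CD} is usually stated either for $\mu_1\ll\mm$, or for any $\mu_1$ without the last term. To combine the two, split $\eta$ according to the endpoints into countably many pieces with bounded support, on each of which $\rho_{\mu_1}(\gamma_1)$ is always finite or always infinite. The time-$t$ marginals of the pieces are mutually singular, because the plans from $\mu_t$ to $\mu_0$ and to $\mu_1$ are induced by maps. So \eqref{eq:CD} for the pieces gives \eqref{eq:CD} for $\eta$.

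\section{Wasserstein barycenter: general setting}\label{s:gen}

\subsection{Pointwise Jensen's inequality}

Restriction of optimal plans is the standard way to localize displacement convexity \cite{Sturm,V}. It also works for barycenters.

\begin{lemma}[Restriction]\label{le:res}
Let $\bar\mu$ be a barycenter of $\Omega$, and let $A$ be a Borel set with $p=\bar\mu(A)>0$. Let $\pi^A_\mu=p^{-1}\pi_\mu|_{A\times X}$, with marginals $\bar\mu_A=p^{-1}\bar\mu|_A$ and $\mu^A$. Then the plans $\pi_\mu^A$ are optimal, and $\bar\mu_A$ is a barycenter of the law $\Omega^A$ of $\mu^A$.
\end{lemma}

\begin{proof}
The plans are optimal since $\pi_\mu^A\le p^{-1}\pi_\mu$. For $\nu\in\W$,
\[
W_2^2(p\nu+\bar\mu|_{A^c},\mu)\le p\,W_2^2(\nu,\mu^A)+\int_{A^c\times X}\ds^2\,\d\pi_\mu .
\]
The $\Omega$-integral of the left side is at least $\Var(\Omega)=\E[\ds^2(x,y)]$. Hence $pV_{\Omega^A}(\nu)\ge\E[1_A(x)\ds^2(x,y)]=pV_{\Omega^A}(\bar\mu_A)$.
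\end{proof}

\begin{theorem}\label{th:pt}
Under $\JK$, every barycenter of an admissible $\Omega$ satisfies \eqref{PJI}.
\end{theorem}

\begin{proof}
By \eqref{WJI}, $\bar\mu\in\D$. The $\mu$-integral of the negative part of $\log\rho_\mu$ is at most $1$ in the extended setting, and at most $C+c\int\ds^2(x_0,\cdot)\,\d\mu$ in the metric setting. So $\log\rho_\mu(y)$ is $\PP$-integrable.

Take $A$ as in Lemma \ref{le:res}. Since $\mu^A\le\mu/p$,
\[
\Ent(\mu^A)\le\frac1p\int_{A\times X}\log\rho_\mu(y)\,\d\pi_\mu-\log p,\qquad
\Ent(\bar\mu_A)=\frac1p\int_A\log\rho_{\bar\mu}\,\d\bar\mu-\log p .
\]
Thus $\Omega^A$ is admissible, and \eqref{WJI} for $\Omega^A$ gives
\[
\E\big[1_A(x)\log\rho_{\bar\mu}(x)\big]\le\E\Big[1_A(x)\Big(\log\rho_\mu(y)-\frac K2\ds^2(x,y)\Big)\Big].
\]
As $A$ is arbitrary, \eqref{PJI} follows.
\end{proof}

\begin{corollary}\label{co:Lq}
If moreover $K\ge0$, then $\log\|\rho_{\bar\mu}\|_{L^q(\mm)}\le\int\log\|\rho_\mu\|_{L^q(\mm)}\,\d\Omega(\mu)$ for $1<q\le\infty$.
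\end{corollary}

\begin{proof}
The case $q=\infty$ is immediate. For $q<\infty$ let $n_\mu=\int\rho_\mu^{q-1}\d\mu$. Then $\log n_\mu\ge(q-1)\Ent(\mu)$, so we may assume that $\log n_\mu$ is $\Omega$-integrable. By \eqref{PJI} and convexity of the exponential,
\[
\rho_{\bar\mu}(x)^{q-1}e^{-\int\log n_\mu\,\d\Omega}\le\E\big[\rho_\mu(y)^{q-1}/n_\mu\,\big|\,x\big].
\]
The right side has expectation $1$.
\end{proof}

\subsection{Uniqueness}

As in \cite{RS}, a contradiction will come from the entropy $\log2$ carried by two disjoint branches. We follow this quantity through conditional entropies, which requires no localization in space.

\begin{theorem}\label{th:uniq}
Assume $\JK$, and let $(X,\ds)$ be a length space. Then every optimal plan between absolutely continuous measures of $\W$ at finite distance is induced by a map. Every admissible $\Omega$ has exactly one barycenter.
\end{theorem}

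\begin{proof}
\textbf{Step 1: geodesics.} Let $\alpha_0,\alpha_1\in\D$ be at finite distance. A measurable selection of approximate midpoints in $X$ shows that $\frac12(\delta_{\alpha_0}+\delta_{\alpha_1})$ has variance $\frac14W_2^2(\alpha_0,\alpha_1)$. Its barycenters are therefore midpoints, and $\JK$ provides one in $\D$. By iteration we get a geodesic $(\alpha_t)$ indexed by the dyadic $t\in[0,1]$.

On any such geodesic, $\alpha_t$ is a barycenter of $(1-t)\delta_{\alpha_0}+t\delta_{\alpha_1}$. By \eqref{WJI} and lower semi-continuity, $t\mapsto\Ent(\alpha_t)$ is finite, and it is continuous at $0$ and $1$.

\textbf{Step 2: two branches.} Suppose that an optimal plan $\pi$ as in the statement is not induced by a map. Restricting $\pi$ to the set where both densities are at most a large constant, we may assume that its marginals have bounded densities. Let $(\pi^x)$ be its disintegration over the first variable. For some Borel set $B$, the function $g(x)=\min\{\pi^x(B),\pi^x(B^c)\}$ is not a.e.\ zero. Let $\pi^1,\pi^2$ be the normalizations of
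\[
\frac{g(x)1_B(y)}{\pi^x(B)}\,\pi\qquad\text{and}\qquad\frac{g(x)1_{B^c}(y)}{\pi^x(B^c)}\,\pi .
\]
These two plans and their mean are optimal, and their marginals are in $\D$. Their first marginals coincide, and their second marginals are mutually singular.

Let $(\alpha^i_t)$ be a geodesic between the marginals of $\pi^i$, and let $\alpha_t=\frac12(\alpha_t^1+\alpha_t^2)$. Put $w=W_2(\alpha_0,\alpha_1)>0$ and $e(t)=\Ent(\alpha_t)$. Since $w^2=\frac12\sum_iW_2^2(\alpha^i_0,\alpha^i_1)$, the curve $(\alpha_t)$ is also a geodesic.

\textbf{Step 3: counting entropy.} Let $h=2^{-j}$, and let $L$ be uniform on $\{1,2\}$. Given $L=i$, let $(Z_0,Z_h,\dots,Z_1)$ be obtained by gluing optimal plans between the consecutive measures $\alpha^i_0,\alpha^i_h,\dots,\alpha^i_1$. Then $Z_t$ has law $\alpha_t$, and each pair $(Z_t,Z_{t+h})$ is an optimal coupling.

Fix $t\in\{h,\dots,1-h\}$ and a finite Borel partition of $X$. Let $R$ be the cell containing $Z_t$. By Lemma \ref{le:res}, $\law(Z_t|R=r)$ is a barycenter of the two measures $\law(Z_{t\pm h}|R=r)$ with equal weights. Apply \eqref{WJI}, average in $r$, and use \eqref{eq:mut} together with $H(R|Z_t)=0$. This gives
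\[
H(R|Z_{t-h})+H(R|Z_{t+h})\le e(t-h)-2e(t)+e(t+h)-Kh^2w^2 .
\]
Now $H(L|Z_{t-h})\le H(L|R)+H(R|Z_{t-h})$. Along a refining, generating sequence of partitions we have $H(L|R)\to H(L|Z_t)$. Therefore
\[
H(L|Z_{t-h})-H(L|Z_t)\le e(t-h)-2e(t)+e(t+h)+|K|h^2w^2 .
\]
Sum over $t$. Since $L$ is independent of $Z_0$,
\[
\log2-H(L|Z_{1-h})\le\big(e(0)-e(h)\big)+\big(e(1)-e(1-h)\big)+|K|hw^2 .
\]
Let $h\to0$. By Step 1 the right side tends to $0$. By \eqref{eq:mut} and Step 1,
\[
H(L|Z_{1-h})=\log2+e(1-h)-\tfrac12\textstyle\sum_i\Ent(\alpha^i_{1-h})\longrightarrow H(L|Z_1)=0 .
\]
Thus $\log2\le0$, a contradiction.

\textbf{Step 4: uniqueness.} This is the usual convexity argument \cite{KP,HLZ}. Let $\bar\mu_1,\bar\mu_2$ be barycenters. They lie in $\D$, and their mean is also a barycenter. So for $\Omega$-a.e.\ $\mu$, the mean of optimal plans from $\mu$ to $\bar\mu_1$ and to $\bar\mu_2$ is optimal. It is then induced by a map, which forces the two plans to coincide. Hence $\bar\mu_1=\bar\mu_2$.
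\end{proof}

\section{Jensen's inequality with dimension parameter}\label{s:N}

In this section $\ms$ is $\RCD(K,N)$. It has property $\JK$ by \cite{HLZ}; the proof is recalled in \S\ref{ss:equiv}. We abbreviate
\[
\theta=\ds(x,y),\qquad r=\big(\rho_{\bar\mu}(x)/\rho_\mu(y)\big)^{1/N}.
\]

\subsection{The absolutely continuous part}

We contract all the measures towards the barycenter, apply the dimension-free inequality, and differentiate.

\begin{proof}[Proof of Theorem \ref{i:2}\,{\rm(i)}]
Apply Lemma \ref{le:res} with $A=\{\rho_{\bar\mu}\le M\}$. The density of $\bar\mu_A$ is $\rho_{\bar\mu}/p$ on $A$, and $\rho_{\mu^A}\le\rho_\mu/p$. So the restriction can only increase $r$, and we may assume $\bar\mu\le M\mm$. Optimal plans from $\bar\mu$ are then unique.

Given $\mu$, let $\gamma$ be a random geodesic distributed as the optimal dynamical plan from $\bar\mu$ to $\mu$, so that $(x,y)=(\gamma_0,\gamma_1)$. For $0<t\le\frac12$, let $\mu_t$ be its time-$t$ marginal and let $\Omega_t$ be the law of $\mu_t$. For every $\nu\in\W$,
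\[
W_2^2(\nu,\mu)\le\frac{W_2^2(\nu,\mu_t)}t+\frac{W_2^2(\mu_t,\mu)}{1-t}=\frac{W_2^2(\nu,\mu_t)}t+(1-t)W_2^2(\bar\mu,\mu).
\]
Integration gives $V_{\Omega_t}(\nu)\ge t^2\Var(\Omega)=V_{\Omega_t}(\bar\mu)$. So $\bar\mu$ is a barycenter of $\Omega_t$.

Put $f_t=t^{-1}\log\big(\tau^{(1-t)}(\theta)+\tau^{(t)}(\theta)\,r\big)$. By \eqref{eq:CD},
\[
\log\rho_{\mu_t}(\gamma_t)\le\log\rho_{\bar\mu}(x)-Ntf_t .
\]
The logarithmic derivative of $s_\kappa(\theta)/\theta$ is at most $\sqrt{|\kappa|}$. Hence $\tau^{(1-t)}(\theta)\ge(1-t)e^{-t\sqrt{|\kappa|}\theta}$, and
\begin{equation}\label{eq:low}
f_t\ge-2-\sqrt{|\kappa|}\,\theta .
\end{equation}
It follows that $\Omega_t$ is admissible. Theorem \ref{th:pt} for $\Omega_t$ now gives
\[
\E[f_t\,|\,x]\le-\frac{Kt}{2N}\,\E[\theta^2\,|\,x].
\]
As $t\to0$ we have $\tau^{(t)}=t\,\sfa+o(t)$ and $\tau^{(1-t)}=1-t\,\sfb+o(t)$. So $f_t\to\sfa(\theta)r-\sfb(\theta)$ almost surely. By \eqref{eq:low}, the conditional Fatou lemma applies along $t=1/n$ and yields $\E[\sfa(\theta)r-\sfb(\theta)\,|\,x]\le0$. Since $\sfa(\theta)r\ge0$ and $\sfb(\theta)\le1+\sqrt{|\kappa|}\theta$, both terms have finite conditional expectation, and \eqref{PJIN} follows.
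\end{proof}

\subsection{The singular part}

\begin{proof}[Proof of Theorem \ref{i:2}\,{\rm(ii)} and {\rm(iii)}]
We may assume $K\le0$, so that $\sfa$ is positive and non-increasing.

\textbf{Step 1: regularization.} As in \cite[Section 2]{HL2}, we add the barycenter as an atom. For $\Omega'=\frac12(\Omega+\delta_{\bar\mu})$,
\begin{equation}\label{eq:atom}
V_{\Omega'}(\nu)\ge\Var(\Omega')+\tfrac12W_2^2(\nu,\bar\mu)\qquad\forall\nu\in\W.
\end{equation}
For $0<\epsilon<1$ let $\mu^\epsilon=\mathsf H_\epsilon\mu$, and let $\Omega'_\epsilon$ be the law of $\mu^\epsilon$ under $\Omega'$. By \eqref{eq:step} with a fixed $\sigma$, the measure $\Omega'_\epsilon$ is admissible. So it has a barycenter $\bar\mu_\epsilon=\bar\rho_\epsilon\mm$.

By the contraction estimate and dominated convergence, $\int W_2^2(\mu^\epsilon,\mu)\,\d\Omega'\to0$ as $\epsilon\to0$. Hence $V_{\Omega'_\epsilon}^{1/2}\to V_{\Omega'}^{1/2}$ uniformly on $\W$, and \eqref{eq:atom} gives $W_2(\bar\mu_\epsilon,\bar\mu)\to0$.

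The heat flow of $\mu|_{\{\rho_\mu\le C\}}$ is at most $C\mm$, and $\mm(\rho_{\mu^\epsilon}>C^2)\le C^{-2}$. Therefore
\begin{equation}\label{eq:tail}
\mu^\epsilon(\rho_{\mu^\epsilon}>C^2)\le\mu(\rho_\mu>C)+1/C .
\end{equation}

\textbf{Step 2: the singular mass.} Let $\mu$ have law $\Omega'$, and let $(x,y)$ follow the optimal plan from $\bar\mu_\epsilon$ to $\mu^\epsilon$. Define $\theta$ and $r$ with these measures. By part (i), $\E[\sfa(\theta)r]$ and $\E[\theta^2]$ are bounded by a constant $B$ independent of $\epsilon$.

If $\bar\rho_\epsilon(x)>M$, then $\theta>R$, or $\rho_{\mu^\epsilon}(y)>C^2$, or $\sfa(\theta)r\ge\sfa(R)(M/C^2)^{1/N}$. Recall that $x$ and $\mu$ are independent. Markov's inequality and \eqref{eq:tail} give, for every Borel $G\subset\W$,
\[
\Omega'(G)\,\bar\mu_\epsilon(\bar\rho_\epsilon>M)\le\frac B{R^2}+\int_G\Big(\mu(\rho_\mu>C)+\frac1C\Big)\d\Omega'+\frac{B}{\sfa(R)}\Big(\frac{C^2}M\Big)^{1/N}.
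\]
If an open set $U$ carries $\bar\mu^s$, then
\[
\bar\mu^s(X)\le\liminf_{\epsilon\to0}\bar\mu_\epsilon(U)\le M\mm(U)+\liminf_{\epsilon\to0}\bar\mu_\epsilon(\bar\rho_\epsilon>M),
\]
and $\mm(U)$ can be taken arbitrarily small. Let $M$, then $R$, then $C$ tend to infinity. We get $\Omega'(G)\,\bar\mu^s(X)\le\int_G\mu^s(X)\,\d\Omega'$. As $G$ is arbitrary, $\bar\mu^s(X)\le\mu^s(X)$ for $\Omega$-a.e.\ $\mu$.

\textbf{Step 3: conclusion.} If $A=\{\rho_{\bar\mu}=\infty\}$ has positive $\bar\mu$-measure, apply Step 2 to the singular barycenter $\bar\mu_A$ of $\Omega^A$. It shows that $\mu^A$ is singular for $\Omega$-a.e.\ $\mu$. As $\mu^A\le\mu/p$, it is concentrated on $\{\rho_\mu=\infty\}$. This proves (ii), and hence the absolute continuity in (iii). Uniqueness follows from Theorem \ref{th:CD}, exactly as in Step 4 of the proof of Theorem \ref{th:uniq}.
\end{proof}

\subsection{Sharpness of the coefficients}\label{ss:sharp}

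\begin{remark}
Inequality \eqref{PJIN} implies \eqref{HLZN}. Indeed, on $(-\infty,\pi^2)$ the function $\phi(z)=-\sum_{k\ge1}\log(1-z/(k\pi)^2)$ is strictly convex, and $\psi(z)=1-2\sum_{k\ge1}z/((k\pi)^2-z)$ is strictly concave. Moreover $\theta/s_\kappa(\theta)=e^{\phi(\kappa\theta^2)}$ and $\theta/t_\kappa(\theta)=\psi(\kappa\theta^2)$. Hence
\[
\log\sfa(\theta)\ge\phi(K\theta^2/N),\qquad\sfb(\theta)\le\psi(K\theta^2/N),
\]
strictly unless $K\theta=0$. We may assume $\Omega(\D)>0$, so that $\bar\mu\ll\mm$. With $w=W_2(\bar\mu,\mu)$, the classical Jensen inequality gives
\[
\int\sfa(\theta)r\,\d\pi_\mu\ge\frac{w}{s_{K/N}(w)}\,e^{(\Ent(\bar\mu)-\Ent(\mu))/N}\quad(\mu\in\D),\qquad\int\sfb(\theta)\,\d\pi_\mu\le\frac w{t_{K/N}(w)} .
\]
Now take the expectation of \eqref{PJIN}.
\end{remark}

\begin{proposition}
Let $X$ be the simply connected space form of dimension $N\ge2$ and sectional curvature $\kappa$. Let $\theta_0>0$ with $\kappa\theta_0^2<\pi^2/4$. Suppose that \eqref{PJIN} holds on $X$ for all $\Omega$, with continuous functions $\tilde\sfa>0$ and $\tilde\sfb$ in place of $\sfa$ and $\sfb$. Then $\tilde\sfb(\theta_0)/\tilde\sfa(\theta_0)\ge\sfb(\theta_0)/\sfa(\theta_0)$.
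\end{proposition}

\begin{proof}
Let $z$ be uniformly distributed on the sphere of radius $\theta_0$ about a point $o$, and let $F(x)$ be the mean of $\frac12\ds^2(x,z)$. Then $o$ is the unique minimizer of $F$ (see \cite{Af} for $\kappa>0$). By symmetry $\Hess F(o)=\sfb(\theta_0)\,\mathrm{Id}>0$.

Put $\varphi_z=\frac12\ds^2(\cdot,z)-F$ and $T_z=\exp(-\nabla\varphi_z)$, so that $T_z(o)=z$. For $x$ near $o$, the function $\frac12\ds^2(\cdot,T_zx)-\varphi_z$ has a critical point at $x$. Its difference from $F$ is $C^2$-small near $o$, and is everywhere bounded by a small multiple of $1+\ds(o,\cdot)$. So $x$ is its global minimizer.

Let $\bar\mu$ be the normalized volume of a small ball about $o$, and let $\mu_z=(T_z)_\sharp\bar\mu$. By the above, $T_z$ is optimal and $\bar\mu$ minimizes $\nu\mapsto\frac12W_2^2(\nu,\mu_z)-\int\varphi_z\,\d\nu$. The mean of $\varphi_z$ in $z$ vanishes, so $\bar\mu$ is a barycenter of the law of $\mu_z$.

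Finally $\d T_z(o)=\d(\exp_o)\circ\Hess F(o)$, with $\d(\exp_o)$ taken at $\exp_o^{-1}z$. Its determinant is $(\sfb(\theta_0)/\sfa(\theta_0))^N$. So as $x\to o$ we have $\theta\to\theta_0$ and $r=(\det\d T_z(x))^{1/N}\to\sfb(\theta_0)/\sfa(\theta_0)$, uniformly in $z$. The claim follows.
\end{proof}

\section{BCD condition}\label{s:bcd}

\subsection{Jensen's inequality implies EVI}

Fix $T>0$ such that $e^{Kt}\ge4\ell_0I_K(t)$ for $0<t\le T$, where $\ell_0$ is as in Lemma \ref{le:coer}.

\begin{proposition}[One time step]\label{pr:minimax}
Assume $\BCD(K,\infty)$. Then $C_t(\mu)\neq\emptyset$ for all $\mu\in\D$ and $0<t\le T$.
\end{proposition}

\begin{proof}
For $\sigma\in\D_\mu$ put
\[
G_\sigma(\nu)=e^{Kt}W_2^2(\nu,\sigma)-W_2^2(\mu,\sigma)+2I_K(t)\big(\Ent(\nu)-\Ent(\sigma)\big).
\]
This function is convex under mixtures, and it is finite exactly on $\D_\mu$. The set $C_t(\mu)$ is the intersection of the sets $\{G_\sigma\le\epsilon\}$ over $\sigma\in\D_\mu$ and $\epsilon>0$. These sets are narrowly compact by Lemma \ref{le:coer}. So it suffices to show that $\bigcap_{i=1}^n\{G_{\sigma_i}\le\epsilon\}$ is never empty.

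Suppose that it is empty. Then the convex set
\[
\{v\in\R^n:\ \text{there is $\nu\in\D_\mu$ with $v_i\ge G_{\sigma_i}(\nu)$ for all $i$}\}
\]
is disjoint from $(-\infty,\epsilon)^n$. A separating hyperplane gives weights $\lambda_i\ge0$ with sum $1$ such that $\sum_i\lambda_iG_{\sigma_i}\ge\epsilon$ on $\D_\mu$.

Let $\Omega=\sum_i\lambda_i\delta_{\sigma_i}$, and let $\bar\nu$ be a barycenter of $\Omega$ satisfying \eqref{WJI}. Then $\bar\nu\in\D_\mu$. Since $e^{Kt}=1+KI_K(t)$,
\[
\sum_i\lambda_iG_{\sigma_i}(\bar\nu)=\big[\Var(\Omega)-V_\Omega(\mu)\big]+2I_K(t)\Big[\Ent(\bar\nu)-\int\Ent\,\d\Omega+\frac K2\Var(\Omega)\Big].
\]
Both brackets are non-positive, a contradiction.
\end{proof}

It remains to let the time step tend to zero. We do so by comparing two discrete solutions, in the spirit of \cite[Chapter 4]{AGSb}.

\begin{theorem}\label{th:flow}
Assume $\BCD(K,\infty)$. Then every $\mu\in\overline\D$ is the starting point of an $\EVI_K$ gradient flow.
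\end{theorem}

\begin{proof}
\textbf{Step 1: basic estimates.} Let $\mu\in\D$ and $\nu\in C_t(\mu)$. Choosing $\sigma=\mu$ in \eqref{eq:step} gives
\begin{equation}\label{eq:diss}
e^{Kt}W_2^2(\nu,\mu)\le2I_K(t)\big(\Ent(\mu)-\Ent(\nu)\big).
\end{equation}
In particular $\Ent(\nu)\le\Ent(\mu)$. If $t\le T$, then \eqref{eq:diss} bounds $\Ent(\nu)+2\ell_0W_2^2(\nu,\mu)$ from above, while Lemma \ref{le:coer} bounds $\Ent(\nu)+\ell_0W_2^2(\nu,\mu)$ from below. So there is $B=B(\mu)$ with
\begin{equation}\label{eq:B}
\Ent(\mu)-\Ent(\nu)\le B\qquad\text{for all }\nu\in C_t(\mu),\ t\le T.
\end{equation}
Moreover, steps can be composed:
\begin{equation}\label{eq:comp}
\nu\in C_s(\mu),\quad\nu'\in C_t(\nu)\quad\Longrightarrow\quad\nu'\in C_{s+t}(\mu).
\end{equation}
Indeed, multiply the inequality for $\nu'$ by $e^{Ks}$ and add the one for $\nu$. Then use $\Ent(\nu')\le\Ent(\nu)$ and $I_K(s)+e^{Ks}I_K(t)=I_K(s+t)$.

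\textbf{Step 2: comparison of chains.} Fix $\mu\in\D$. An \emph{$h$-chain} is a sequence $(\alpha_k)_{0\le k\le T/h}$ with $\alpha_0=\mu$ and $\alpha_{k+1}\in C_h(\alpha_k)$. Let $(\alpha_k)$ and $(\beta_k)$ be two $h$-chains. Write
\[
q=e^{Kh},\quad I=I_K(h),\quad w_k=W_2^2(\alpha_k,\beta_k),\quad e_k=\Ent(\beta_k)-\Ent(\beta_{k+1})\ge0 .
\]
Test the step of $\alpha$ with $\beta_k$, and the step of $\beta$ with $\alpha_{k+1}$:
\begin{align*}
qW_2^2(\alpha_{k+1},\beta_k)&\le w_k+2I\big(\Ent(\beta_k)-\Ent(\alpha_{k+1})\big),\\
qw_{k+1}&\le W_2^2(\alpha_{k+1},\beta_k)+2I\big(\Ent(\alpha_{k+1})-\Ent(\beta_{k+1})\big).
\end{align*}
Their sum gives $qw_{k+1}\le w_k+2Ie_k+|q-1|\,W_2^2(\alpha_{k+1},\beta_k)$. By \eqref{eq:diss}, $W_2^2(\alpha_{k+1},\beta_k)\le2w_{k+1}+4Ie_k/q$. So for $h$ small, depending only on $K$,
\[
w_{k+1}\le e^{4|K|h}(w_k+3he_k).
\]
By \eqref{eq:B} and \eqref{eq:comp}, $\sum_ke_k\le B$. Therefore
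\begin{equation}\label{eq:cauchy}
w_k\le3e^{4|K|T}Bh\qquad\text{for all }k\le T/h .
\end{equation}

\textbf{Step 3: the limit.} Let $h_j=2^{-j}T$. By Proposition \ref{pr:minimax} there is an $h_j$-chain, which we index by time as $(\mu^j_{kh_j})_k$. For $i>j$, the restriction of $\mu^i$ to the multiples of $h_j$ is an $h_j$-chain, by \eqref{eq:comp}. So \eqref{eq:cauchy} shows that $(\mu^j_t)_j$ is Cauchy whenever $t/T\in[0,1]$ is dyadic. By Lemma \ref{le:coer} it has a limit $\mu_t$ with $\Ent(\mu_t)\le\Ent(\mu)$.

The relation $\mu^j_t\in C_{t-s}(\mu^j_s)$ passes to the limit, because $\Ent$ is lower semi-continuous. By \eqref{eq:diss} and \eqref{eq:B}, $t\mapsto\mu_t$ is $\frac12$-H\"older. By Lemma \ref{le:coer} again, it extends to $[0,T]$, and $\mu_t\in C_{t-s}(\mu_s)$ for all $0\le s<t\le T$. Restarting from $\mu_T$ and using \eqref{eq:comp}, we obtain a flow on $[0,\infty)$.

Finally let $\mu\in\overline\D$, and take $\mu^n\in\D$ with $\mu^n\to\mu$. By contraction, their flows are Cauchy, locally uniformly in $t$. By \eqref{eq:step} with a fixed $\sigma$, their entropies are bounded above at each $t>0$. By Lemma \ref{le:coer} they converge, and the limit is a flow starting from $\mu$.
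\end{proof}

\subsection{The equivalence}\label{ss:equiv}

\begin{proof}[Proof of Theorem \ref{i:3}]
Theorem \ref{th:flow} is (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is trivial. On regular spaces, (b)$\Rightarrow$(c) is \cite[Theorems 5.3 and 5.8]{HLZ}, whose argument we recall.

Let $\Omega$ be admissible and $V_\Omega(\nu)<\infty$. By regularity $\nu\in\overline\D$, so a flow $(\nu_t)$ starts from $\nu$. Integrating \eqref{eq:step} in $\sigma$ against $\Omega$ gives
\[
\Ent(\nu_t)+e^{Kt}\,\frac{V_\Omega(\nu_t)-\Var(\Omega)}{2I_K(t)}\le\int\Ent\,\d\Omega-\frac K2\Var(\Omega)+\frac{V_\Omega(\nu)-\Var(\Omega)}{2I_K(t)} .
\]
If $\nu$ is a barycenter, letting $t\to0$ gives \eqref{WJI}. For existence, take $t=1/n$ and $\nu=\nu^n$ with $V_\Omega(\nu^n)\le\Var(\Omega)+n^{-2}$. By Lemma \ref{le:coer}, the measures $\nu^n_{1/n}$ have a narrow cluster point. At this point $\Ent+\ell\,(V_\Omega-\Var(\Omega))$ is bounded above uniformly in $\ell\ge\ell_0$, so it is a barycenter.

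The last assertion follows from Theorem \ref{th:AGS}.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Failure of uniqueness}

\begin{example}
Let $X=[0,4]$ with normalized Lebesgue measure and
\[
\ds^2(x,y)=\min_{k\in\{-1,0,1\}}\big((y-x-k)^2+3k^2\big).
\]
This space is $\BCD(-2\log3,\infty)$ and is not a length space. The uniform measures on $[0,\frac18]$ and $[\frac{31}8,4]$, with equal weights, have more than one barycenter.
\end{example}

\begin{proof}
The minimum is attained at $k=0$ if $|y-x|\le2$, and at $k=\operatorname{sign}(y-x)$ otherwise. We have $\ds=f(|x-y|)$, with $f$ increasing and $f(\theta)/\theta$ non-increasing on $(0,4]$. So $\ds$ is a metric. It is locally Euclidean and $\ds(0,4)<4$, so it is not a length metric.

Let $W_e$ be the Euclidean Wasserstein distance. The Neumann heat flow $(\mu_t)$ is an $\EVI_0$ flow for $W_e$. Fix $t>0$ and $\sigma\in\D$. Let $(x,y)$ be a $\ds$-optimal coupling of $\mu_t$ and $\sigma$, and let $k=k(x,y)$ be as above. A Kantorovich potential $\varphi$ for $\ds^2/2$ is Lipschitz, and almost surely $x$ minimizes $\frac12(y-k-\cdot)^2-\varphi$. Hence $y':=y-k=x-\varphi'(x)$ is a function of $x$. It lies between $x$ and $y$, and its law $\sigma'$ is in $\D$.

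By gluing,
\[
W_2^2(\nu,\sigma)\le W_e^2(\nu,\sigma')+3\E[k^2]\qquad\text{for all }\nu,
\]
while $W_2^2(\mu_t,\sigma)=\E|y'-x|^2+3\E[k^2]$. So equality holds at $\nu=\mu_t$, and $(x,y')$ is $W_e$-optimal. In particular $x$ is a function of $y'$.

Given $k$, the laws of $y$ and $y'$ have the same entropy. Also, $k\neq0$ implies $|y'-x|>1$, an event which depends only on $x$. So \eqref{eq:mut} gives
\[
\Ent(\sigma')-\Ent(\sigma)\le H(k|y')\le H(k|x)\le\PP(|y'-x|>1)\log3\le W_2^2(\mu_t,\sigma)\log3 .
\]
It follows that
\[
\frac{\d^+}{\d t}\frac12W_2^2(\mu_t,\sigma)\le\Ent(\sigma')-\Ent(\mu_t)\le\Ent(\sigma)-\Ent(\mu_t)+W_2^2(\mu_t,\sigma)\log3 .
\]
This is $\EVI_{-2\log3}$, and Theorem \ref{i:3} gives the $\BCD$ condition.

For $x\in[0,\frac18]$ and $y\in[\frac{31}8,4]$,
\[
\min_z\big(\ds^2(x,z)+\ds^2(z,y)\big)=\min_{k,l}\Big(\frac{(y-x-k-l)^2}2+3k^2+3l^2\Big)=\frac{(y-x-1)^2}2+3,
\]
and the minimum is attained at both points $z=\frac12(x+y\pm1)$. Among couplings of the two uniform measures, $y=x+\frac{31}8$ minimizes the mean of this convex function of $y-x$. For this coupling, each choice of sign gives a barycenter.
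\end{proof}

\subsection{Failure of absolute continuity}

\begin{proof}[Proof of Theorem \ref{i:4}\,{\bf B}]
Choose $\lambda_n>0$ with $\sum\lambda_n<1$ and $\sum\lambda_n\Phi(1/\lambda_n)<\infty$. Let $X$ be the cone of non-negative sequences in the Hilbert space with norm $\|x\|^2=\sum\lambda_n^2x_n^2$, and let $\mm=\bigotimes_ne^{-x_n}\d x_n$. This measure has full support. It is the $W_2$-limit of its finite-dimensional projections, which are log-concave. So $X$ is $\RCD(0,\infty)$.

Let $\mu_n$ be the translate of $\mm$ by $1/\lambda_n$ in the $n$-th coordinate. Then $W_2(\mu_n,\mm)=1$ and $\Ent(\mu_n)=1/\lambda_n$. Put $\Omega=\sum\lambda_n\delta_{\mu_n}+(1-\sum\lambda_n)\delta_\mm$.

In a Hilbert space, $W_2^2$ is the squared distance of the means plus $W_2^2$ of the centered measures. So the only barycenter of $\Omega$ is the translate of $\mm$ by $(1,1,\dots)$. It is concentrated on the $\mm$-null set $\{x_n\ge1\ \forall n\}$.
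\end{proof}

\subsection{Failure of existence}

We now prove Theorem \ref{i:4}\,{\bf C}. The space is a limit of cubes, each with one more coordinate than the previous one. The new direction is very short near two opposite faces, and long in a central region of very small measure. A barycenter of points near these two faces would have to move a definite distance in every new direction.

\subsubsection*{The metric}

For $n\ge1$ put
\[
\lambda_n=2^{-n},\qquad r_n=\lambda_n/200,\qquad\epsilon_1=10^{-3},\qquad\epsilon_{n+1}=\epsilon_n^2r_n^2 .
\]
Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. In coordinates $(s_0,s_1,\dots)$ define
\[
h_1=\epsilon_1+\frac{\chi(2s_0)}{r_1},\qquad h_n=\epsilon_n+\frac{\chi(2s_0)}{r_n}\Big(1-\chi\Big(\frac{s_{n-1}}{r_{n-1}}\Big)\Big)\quad(n\ge2).
\]
Define complete Riemannian metrics $g_n$ on $\R^{n+1}$ by
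\[
g_0=\d s_0^2,\qquad g_n=(1+\epsilon_{n+1}s_n^2)\,g_{n-1}+h_n^2\,\d s_n^2 .
\]

The cube $X_n=[-1,1]^{n+1}$ is totally convex for $g_n$. Indeed, $g_n=\sum_jG_j\,\d s_j^2$, where $G_k$ does not depend on $s_k$, and $\partial_kG_j\ge0$ wherever $s_k\ge1$. There, a geodesic satisfies $\frac{\d}{\d t}(G_k\dot s_k)=\frac12\sum_j\partial_kG_j\,\dot s_j^2\ge0$. So a geodesic which leaves $\{s_k\le1\}$ never returns. The same holds for $\{s_k\ge-1\}$.

Identify $X_{n-1}$ with the slice $\{s_n=0\}$ of $X_n$. The projection $X_n\to X_{n-1}$ is $1$-Lipschitz, so the inclusion is isometric. Let $(X,\ds)$ be the completion of $\bigcup_nX_n$. The projections extend to $1$-Lipschitz maps $p_n:X\to X_n$, and $p_nu\to u$ for every $u\in X$. So $X$ is the Borel set of those sequences in $[-1,1]^{\{0,1,\dots\}}$ whose truncations form a Cauchy sequence.

Where $|s_0|\ge\frac12$ we have $h_k=\epsilon_k$ for all $k$. Hence every such sequence $z$ lies in $X$, and
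\begin{equation}\label{eq:ends}
\ds(z,p_nz)\le2\epsilon_{n+1}\qquad\text{if }|s_0(z)|\ge\tfrac12 .
\end{equation}
For such $z$ and any $u\in X$, moving first $s_0$ and then the other coordinates gives
\begin{equation}\label{eq:diam}
\ds(u,z)\le1.01\,|s_0(u)-s_0(z)|+0.01 .
\end{equation}
In particular $X$ is bounded.

\subsubsection*{The measure}

\begin{lemma}\label{le:weights}
There are smooth functions $U_n$ on $\R$, $n\ge0$, with the following properties. Let $\mathcal R_n=\Ric_{g_n}+\Hess_{g_n}\sum_{k\le n}U_k(s_k)$. Then on $X_n$,
\begin{equation}\label{eq:ind}
\mathcal R_n>(1+2^{-n})g_n\qquad\text{and}\qquad\mathcal R_n-h_{n+1}^{-1}\Hess_{g_n}h_{n+1}>(1+2^{-n})g_n .
\end{equation}
Let $\omega_n$ be the probability measure on $[-1,1]$ proportional to $(1+\epsilon_{n+1}s^2)^{n/2}e^{-U_n(s)}\d s$. Then for $n\ge1$,
\begin{equation}\label{eq:conc}
\omega_n(|s|>r_n/2)\le2^{-n}\epsilon_{n+1}r_{n+1}.
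\end{equation}
\end{lemma}

\begin{proof}
Take $U_0=As_0^2$ with $A$ large. Suppose that $U_0,\dots,U_{n-1}$ have been chosen. Write $s=s_n$, $h=h_n$, $\epsilon=\epsilon_{n+1}$ and $g=g_{n-1}$. We look for $U_n=As^2+\Lambda s^p$, with $p\ge4$ even.

First let $\Lambda=0$. The slice $\{s=0\}$ is totally geodesic. On vectors tangent to it,
\[
\mathcal R_n=\mathcal R_{n-1}-h^{-1}\Hess_gh-\epsilon h^{-2}g>(1+2^{-n})g,
\]
by induction and because $\epsilon h^{-2}\le r_n^2$. Along the slice, $\Hess(As^2)=2A\,\d s^2$. So for large $A$, the first inequality in \eqref{eq:ind} holds along the slice in all directions. By compactness it holds on $\{|s|\le r\}$ for some $0<r\le r_n/2$. There $h_{n+1}$ is constant, so the second inequality holds as well.

Next, $\Hess_{g_n}s=\epsilon sh^{-2}g-2h^{-1}\d h\,\d s$. If $p\ge2+2\epsilon^{-1}\max|\d h|_g^2$, Young's inequality gives
\[
\Hess_{g_n}s^p=ps^{p-2}\Big[(p-1)\d s^2+\frac{\epsilon s^2}{h^2}g-\frac{2s}h\d h\,\d s\Big]\ge ps^{p-2}\Big[\d s^2+\frac{\epsilon s^2}{2h^2}g\Big].
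\]
This is non-negative on $X_n$ and uniformly positive on $\{|s|\ge r\}$. So \eqref{eq:ind} holds for all large $\Lambda$. As $\Lambda\to\infty$, the measure $\omega_n$ concentrates at $0$, which gives \eqref{eq:conc}.
\end{proof}

Let $\mm_n$ be the probability measure on $X_n$ proportional to $e^{-\sum_{k\le n}U_k}\mathrm{vol}_{g_n}$. The proof of displacement convexity on weighted manifolds \cite[Chapter 17]{V} uses the curvature only along the transport geodesics, and these stay in $X_n$. So by \eqref{eq:ind}, $(X_n,\ds,\mm_n)$ is $\RCD(1,\infty)$.

Let $\omega=\bigotimes_n\omega_n$ and $f_n=\prod_{k=1}^nh_k/\epsilon_k$. Computing the volume form shows that $\mm_n$ is the normalization of $(p_n)_\sharp(f_n\omega)$. For $k\ge1$,
\[
1\le h_{k+1}/\epsilon_{k+1}\le1+(\epsilon_{k+1}r_{k+1})^{-1}1_{\{|s_k|>r_k/2\}} .
\]
By \eqref{eq:conc} and independence, $f_n$ increases to an $\omega$-integrable function $f\ge1$.

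If $|s_k|\le r_k/2$, then $\ds(p_ks,p_{k+1}s)\le\epsilon_{k+1}$. By \eqref{eq:conc} and the Borel--Cantelli lemma, $\omega(X)=1$. Let $\mm$ be the normalization of $f\omega$. By dominated convergence $\mm_n\to\mm$ narrowly on the bounded space $X$, and hence in $W_2$.

The measure $\mm$ has full support. Indeed, let $u\in X_{n-1}$, and let $O\subset\{|s_n|<r_n/2\}$ be a small neighbourhood of $u$ in $X_n$. The sequences with $p_ns\in O$ and $|s_k|\le r_k/2$ for all $k>n$ have positive measure. They lie within $2\epsilon_{n+1}$ of $O$, and $n$ can be taken arbitrarily large.

By stability, $\ms$ is an $\RCD(1,\infty)$ space.

\subsubsection*{Barycenters}

\begin{lemma}\label{le:nobar}
Let $\zeta\in\pr(X)$ give mass $\frac12$ to each of the sets $\{\pm s_0\ge0.99\}$. Suppose that for every $n\ge1$, we have $\zeta(s_n\ge\frac12)\ge\lambda_n$, and $\zeta$-a.e.\ point satisfies $s_n\ge\frac12$ or $|s_n|\le r_n$. Then $F=\int\ds^2(\cdot,z)\,\d\zeta(z)$ has no minimizer in $X$.
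\end{lemma}

\begin{proof}
Suppose that $u=(u_0,u_1,\dots)$ is a minimizer. We write $z=(z_0,z_1,\dots)$.

\textbf{Step 1: $|u_0|\le\frac15$.} By \eqref{eq:ends}, $F(0)\le(1+2\epsilon_1)^2\le1.01$. On the other hand, $|\int z_0\,\d\zeta|\le0.005$ and $\int z_0^2\,\d\zeta\ge0.98$. So $F(u)\ge\int(u_0-z_0)^2\,\d\zeta\ge u_0^2+0.97$.

\textbf{Step 2: $|u_n|>2r_n$ for all $n\ge1$.} For $|z_0|\ge0.99$ and $v\ge0$ set
\[
Q_z(v)=\inf_\gamma\Big\{\int_0^1|\dot\gamma|^2_{g_{n-1}}\d t+v\Big(\int_0^1h_n(\gamma)^{-2}\d t\Big)^{-1}\Big\},
\]
where $\gamma$ joins $p_{n-1}u$ to $p_{n-1}z$ in $X_{n-1}$. By the Cauchy--Schwarz inequality, $Q_z((s-z_n)^2)$ is the squared distance from $(p_{n-1}u,s)$ to $p_nz$ for the metric $g_{n-1}+h_n^2\d s_n^2$. Hence
\begin{equation}\label{eq:Q1}
Q_z((s-z_n)^2)\le\ds^2\big((p_{n-1}u,s),p_nz\big)\le(1+\epsilon_{n+1})\,Q_z((s-z_n)^2).
\end{equation}
By \eqref{eq:diam} and Step 1, these distances are at most $\frac32$. So a minimizing geodesic from $p_{n-1}u$ to $p_{n-1}z$ spends the last quarter of its time in $\{|s_0|\ge\frac12\}$, where $h_n=\epsilon_n$. Together with $h_n\ge\epsilon_n$, this gives
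\begin{equation}\label{eq:Q2}
Q_z(v)\le Q_z(0)+4\epsilon_n^2v,\qquad Q_z(v)-Q_z(v')\ge\epsilon_n^2(v-v')\quad(v\ge v').
\end{equation}

Suppose $|u_n|\le2r_n$, and let $u'=(p_{n-1}u,4r_n)\in X_n$. By \eqref{eq:ends}, \eqref{eq:Q1} and the $1$-Lipschitz property of $p_n$,
\[
F(u')-F(u)\le\int\big[Q_z((4r_n-z_n)^2)-Q_z((u_n-z_n)^2)\big]\d\zeta(z)+10\epsilon_{n+1}.
\]
If $|z_n|\le r_n$, then by \eqref{eq:Q2} the integrand is at most $4\epsilon_n^2(5r_n)^2=100\epsilon_{n+1}$. If $z_n\ge\frac12$, then
\[
(u_n-z_n)^2-(4r_n-z_n)^2\ge2r_n(1-6r_n)\ge r_n,
\]
and the integrand is at most $-\epsilon_n^2r_n$. Since $\lambda_n\epsilon_n^2r_n=200\epsilon_{n+1}$, we get $F(u')-F(u)\le-90\epsilon_{n+1}$, a contradiction.

\textbf{Step 3.} By Steps 1 and 2, $p_nu$ lies in the region
\[
\{|s_0|<\tfrac14,\ |s_k|>r_k\text{ for }1\le k\le n\}\subset X_n,
\]
while $p_{n-1}u$ does not. In this region $g_n\ge\d s_0^2+\sum_{k=1}^nr_k^{-2}\d s_k^2$. To leave it, a curve from $p_nu$ must change $s_0$ by $\frac1{20}$ or some $s_k$ by $r_k$. So $\ds(p_nu,p_{n-1}u)\ge\frac1{20}$ for all $n$. This contradicts $p_nu\to u$.
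\end{proof}

\begin{proof}[Proof of Theorem \ref{i:4}\,{\bf C}]
Apply Lemma \ref{le:nobar} to the uniform measure on the two points $(\pm1,1,1,\dots)$. These points have no midpoint, so $X$ is not geodesic.

For $n\ge1$ let
\[
E_n^\pm=\{\pm s_0\ge0.99,\ \ s_n\ge\tfrac12,\ \ |s_k|\le r_k\text{ for all }k\ne0,n\}.
\]
By \eqref{eq:conc}, $\mm(E_n^\pm)>0$. Let $\mu_n^\pm$ be the normalized restriction of $\mm$ to $E_n^\pm$, and let $\Omega=\sum_n\frac{\lambda_n}2(\delta_{\mu_n^+}+\delta_{\mu_n^-})$.

Take any $\nu\in\pr(X)$. By gluing, there are random points $u$ and $z_n^\pm$ such that each pair $(u,z_n^\pm)$ is an optimal coupling of $\nu$ and $\mu_n^\pm$. Almost surely, $\zeta=\sum_n\frac{\lambda_n}2(\delta_{z_n^+}+\delta_{z_n^-})$ satisfies the hypotheses of Lemma \ref{le:nobar}. So $u$ does not minimize the associated continuous function $F$. Let $u'$ be the first point of a fixed dense sequence in $X$ with $F(u')<F(u)$. Then
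\[
V_\Omega(\law u')\le\E[F(u')]<\E[F(u)]=V_\Omega(\nu).
\]
Hence $\Omega$ has no barycenter.
\end{proof}

\end{document}
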